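\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The asymptotic $L^4$ norm of mollified disc multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The norm on $L^4(\R^2)$ of the disc multiplier, smoothed at scale $\delta$, is asymptotic to an explicit multiple of $\log(1/\delta)$. Radial functions are extremal to leading order.
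\end{abstract}

\maketitle

\section{Introduction}

Let $\widehat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$. We write $m(D)$ for the operator with Fourier multiplier $m$, and $\|m\|_{M_p}=\|m\|_{M_{p'}}$ for its norm on $L^p$. By Fefferman's theorem \cite{F71}, the indicator function of the unit disc is not in $M_p(\R^2)$ when $p\ne2$, so the norms of its continuous approximations tend to infinity. This paper concerns the rate at the critical exponents $4$ and $4/3$ of the Carleson--Sj\"olin theorem \cite{CSj}.

Let $\eta$ be a bounded function of integral $1$ supported in $[-\frac12,\frac12]$. The \emph{mollified disc multipliers} and the \emph{Bochner--Riesz multipliers} are
\[
h_\delta(\xi)=\frac1\delta\int_{-1}^1\eta\Big(\frac{|\xi|-u}{\delta}\Big)du,
\qquad m_\alpha(\xi)=(1-|\xi|^2)_+^\alpha .
\]
Summing C\'ordoba's estimate for one annulus \cite{Co} gives $\|h_\delta\|_{M_4}\lc(\log\frac1\delta)^{5/4}$. The correct order of magnitude was found by Carbery and Seeger \cite{CS26}, who proved
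\begin{equation}\label{eq:CSmain}
C^{-1}\log\tfrac1\delta\le\|h_\delta\|_{M_4}\le C\log\tfrac1\delta
\end{equation}
as well as $\|m_\alpha\|_{M_4}\lc\alpha^{-1}$. For related logarithmic bounds, also with unspecified constants, see \cite{ADHPR} on polygons and \cite{HS} on resolvents. We replace \eqref{eq:CSmain} by an asymptotic formula.

\begin{thm}\label{thm:main}
For every $\eta$ as above,
\[
\lim_{\delta\to0+}\frac{\|h_\delta\|_{M_4(\R^2)}}{\log\frac1\delta}
=\frac{2^{7/4}}{\pi^2}\Big(\frac{\Gamma(7/6)}{\sqrt\pi\,\Gamma(5/3)}\Big)^{3/4}=0.2264\dots
\]
\end{thm}

This is a special case of a result on weighted sums of annular multipliers, which also explains the constant. Fix a smooth nondecreasing function $\Omega$ which equals $0$ near $(-\infty,\frac18]$ and $1$ near $[\frac14,\infty)$. Put $\omega(s)=\Omega(s)-\Omega(s/2)$ and
\[
\widehat{T_jf}(\xi)=\omega(2^j(1-|\xi|))\widehat f(\xi).
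\]
Define
\[
\gamma_p=\Big(\frac1{2\pi}\int_0^{2\pi}|\cos t|^p\,dt\Big)^{1/p},\qquad
\kappa=\frac2\pi\,\gamma_4\gamma_{4/3},\qquad
V_cv(s)=\int_s^1c(t)v(t)\,dt ,
\]
and let $\|V_c\|_p$ be the norm of the Volterra operator $V_c$ on $L^p(0,1)$.

\begin{thm}\label{thm:sum}
Let $c$ be a continuous real function on $[0,1]$. Then
\[
\lim_{N\to\infty}\frac1{N\log2}\Big\|\sum_{j=1}^Nc(j/N)\,T_j\Big\|_{L^4(\R^2)\to L^4(\R^2)}=\kappa\,\|V_c\|_4 .
\]
The limit is the same if the operators are restricted to radial functions.
\end{thm}

\begin{cor}\label{cor:BR}
As $\alpha\to0+$, $\alpha\|m_\alpha\|_{M_4(\R^2)}$ tends to $\kappa$ times the norm of the operator $v\mapsto\int_s^\infty e^{-t}v(t)\,dt$ on $L^4(0,\infty)$.
\end{cor}

\begin{rem}
It was observed in \cite{CS26} that the norms of $h_\delta(D)$ on $L^4$ and on its radial subspace are comparable. Our proof shows that their ratio tends to $1$. For $2<p<4$ the ratio tends to infinity, by \cite{Herz} and \cite{F71}. Thus Besicovitch sets, which cause the growth for these $p$, do not affect the leading term at $p=4$.
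\end{rem}

The main work is in the upper bound, where no constant factor may be lost. We group the $T_j$ into a large fixed number of blocks and show that different blocks act essentially on disjointly supported parts of $f$. Each block is dominated pointwise by a square function. The distribution in frequency of its square can be estimated, with the best constant, by Plancherel's theorem. Recombining the blocks produces the Volterra operator.

Error terms are handled with the following case of \cite[Theorem 1.2]{CS26}. If the functions $\omega_j$ are supported in $(\frac18,\frac12)$ and have Lipschitz constant at most $1$, then for $J,N\ge1$
\begin{equation}\label{eq:CS}
\Big\|\sum_{J<j\le J+N}\omega_j(2^j(1-|\cdot|))\Big\|_{M_4}\lc(J+N)^{1/4}N^{3/4}.
\end{equation}
The case $N=1$ implies
\begin{align}
\|a(r(1-|\xi|))\|_{M_4}&\lc(\log r)^{1/4}\operatorname{Lip}(a),&&r\ge4,\label{eq:one}\\
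\|a(r(1-|\xi|),\xi)\|_{M_4}&\lc_a(\log2r)^{1/4},&&r\ge1.\label{eq:oneS}
\end{align}
In \eqref{eq:one}, $a$ is supported in $[-1,1]$. In \eqref{eq:oneS}, $a$ is a Schwartz function on $\R\times\R^2$ vanishing unless $\frac12\le|\xi|\le2$. To deduce these bounds, cut $a$ into pieces supported in short intervals of the first variable, remove the second variable by Fourier inversion, and dilate $\xi$ to bring each piece to the form in \eqref{eq:CS}.

\subsubsection*{Notation}
$A\lc B$ means $A\le CB$ for a constant $C$, and $A\approx B$ means $A\lc B\lc A$. The spectrum of a function is the support of its Fourier transform. We write $\mathbf e=(1,0)$.

\section{Lower bounds for radial functions}\label{sec:lower}

The lower bound holds in every dimension. As in \cite{KT} and \cite[\S2]{CS26}, we start from the explicit radial kernel of the ball multiplier. To get the best constant we optimize both the periodic and the slowly varying factor of the test functions.

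\begin{prop}\label{prop:lower}
Let $d\ge2$, $p=\frac{2d}{d-1}$, and let $c\in C^1[0,1]$ be real. The norm of $\sum_{j=1}^Nc(j/N)T_j$ on the radial functions in $L^p(\R^d)$ is at least
\[
\Big(\frac2\pi\,\gamma_p\gamma_{p'}\|V_c\|_p-o(1)\Big)N\log2 .
\]
\end{prop}

\begin{proof}
Call the operator $T$, and put $L=N\log 2$, $\theta_d=\frac{d-1}4\pi$ and $B_d(s)=s^{-\frac{d-2}2}J_{\frac{d-2}2}(s)$. A multiplier $m(|\xi|)$ acts on radial profiles through the symmetric kernel $\int_0^\infty m(\rho)B_d(r\rho)B_d(s\rho)\rho^{d-1}d\rho$, taken with respect to $r^{d-1}dr$. For $m=\one_{[0,1]}$ this kernel is (see \cite{KT} or \cite[\S2]{CS26})
\[
\cK_0(r,s)=\frac{r^2B_{d+2}(r)B_d(s)-s^2B_d(r)B_{d+2}(s)}{r^2-s^2},
\]
and for $m=\one_{[0,u]}$ it is $u^d\cK_0(ur,us)$. Since $B_d(s)=(\frac2\pi)^{1/2}s^{-\frac{d-1}2}(\cos(s-\theta_d)+O(1/s))$, we have for $r\ge2s\ge2$ and $\frac12\le u\le1$
\[
r^{\frac{d+1}2}s^{\frac{d-1}2}u^d\cK_0(ur,us)=\tfrac2\pi\sin(ur-\theta_d)\cos(us-\theta_d)+O\big(\tfrac sr+\tfrac1s\big).
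\]

Summation by parts writes the multiplier of $T$ as $\sum_{j=0}^Na_j\Omega(2^j(1-\rho))$, where $\sum|a_j|\lc1$ and $\sum_{j\ge k}a_j=c(k/N)$ for $1\le k\le N$. Moreover
\[
\Omega(2^j(1-\rho))=\int\one_{[0,1-2^{-j}t]}(\rho)\,\Omega'(t)\,dt .
\]
With $u=1-2^{-j}t$, the integral of $\sin(ur-\theta_d)\cos(us-\theta_d)$ against $\Omega'(t)dt$ differs by $O(2^{-j}r)$ from the value at $u=1$. It is also $O(2^j/r)$, by integration by parts. Hence the kernel $\cK$ of $T$ satisfies
\begin{equation}\label{eq:kernel}
r^{\frac{d+1}2}s^{\frac{d-1}2}\cK(r,s)=\tfrac2\pi\,c\big(\tfrac{\log r}L\big)\sin(r-\theta_d)\cos(s-\theta_d)+E(r,s)
\end{equation}
for $2\le2s\le r\le2^N$, where
\[
|E(r,s)|\lc\tfrac1N+\tfrac sr+\tfrac1s+\sum_j|a_j|\min\{2^{-j}r,2^j/r\}.
\]
The integral of $|E|$ over this region with respect to $\frac{dr\,ds}{rs}$ is $O(L)$.

Let $v,w\in C_c^\infty((0,1))$ be real, write $[t]^q=|t|^q\sgn t$, and let $f$ and $g$ be the radial functions with profiles
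\[
v\big(\tfrac{\log r}L\big)r^{-\frac{d-1}2}[\sin(r-\theta_d)]^{p'-1},\qquad
w\big(\tfrac{\log s}L\big)s^{-\frac{d+1}2}[\cos(s-\theta_d)]^{p-1}.
\]
Averaging the periodic factors gives
\[
\|f\|_p^p=|S^{d-1}|L\gamma_{p'}^{p'}\|v\|_p^p+O(1),\qquad
\|g\|_{p'}^{p'}=|S^{d-1}|L\gamma_p^p\|w\|_{p'}^{p'}+O(1).
\]
Let $f_k,g_k$ be the restrictions of $f,g$ to $\{2^k\le|x|<2^{k+1}\}$. The $L^2$ bound for $T$ gives $|\langle Tf_k,g_l\rangle|\lc2^{(k-l)/2}$, so the pairs with $k\le l+1$ contribute $O(L)$ to $\langle Tf,g\rangle$. For the other pairs we use \eqref{eq:kernel} and find
\[
\langle Tf,g\rangle=\tfrac2\pi|S^{d-1}|L^2\gamma_{p'}^{p'}\gamma_p^p\int_0^1w\,V_cv\,ds+O(L).
\]
Divide by $\|f\|_p\|g\|_{p'}$, let $N\to\infty$, and take the supremum over $v$ and $w$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Consequences of Theorem \ref{thm:sum}}

To prove Theorem \ref{thm:main}, let $N=\lfloor\log_2\frac1\delta\rfloor$. The multiplier of $\sum_{j=1}^NT_j$ is $\Omega(2^N(1-|\xi|))-\Omega(1-|\xi|)$. The second term is in $C_c^\infty$. By \eqref{eq:one}, the first differs from $h_\delta$ by $O(N^{1/4})$ in $M_4$. So the limit in Theorem \ref{thm:main} is $\kappa\|V_1\|_4$. It is classical that
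\[
\|V_1\|_4=\frac{2\sqrt2}{3^{1/4}\pi};
\]
see \cite[Theorem 256]{HLP} or \cite{HoS}. It remains to insert $\gamma_4^4=\frac38$ and $\gamma_{4/3}^{4/3}=\Gamma(\frac76)/(\sqrt\pi\,\Gamma(\frac53))$.

For Corollary \ref{cor:BR} we write
\[
m_\alpha(\xi)=m_\alpha(\xi)\Omega(1-|\xi|)+\sum_{j\ge1}2^{-j\alpha}(\omega+\alpha\omega_{j,\alpha})(2^j(1-|\xi|)),
\]
with $\omega_{j,\alpha}$ in a bounded subset of $C_c^\infty((\frac18,\frac12))$. Fix $A\ge1$, put $N=\lfloor A/(\alpha\log2)\rfloor$, and apply \eqref{eq:CS} to blocks of length $\lceil1/\alpha\rceil$. The $\omega_{j,\alpha}$ contribute $O(1)$ to the norm, and the terms with $j>N$ contribute $O(\alpha^{-1}e^{-A/2})$. For $j\le N$ we have $2^{-j\alpha}=e^{-Aj/N}+O_A(\alpha)$, so Theorem \ref{thm:sum} applies with $c(t)=e^{-At}$. For this $c$, the number $A\|V_c\|_4$ is the norm of $v\mapsto\int_s^Ae^{-t}v(t)dt$ on $L^4(0,A)$. Now let $A\to\infty$.

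\subsection{Reduction to an arc}\label{sec:arc}

We turn to Theorem \ref{thm:sum}. By \eqref{eq:CS} and uniform approximation we may assume $c\in C^1$. In view of Proposition \ref{prop:lower}, only the upper bound remains.

We use a small number $\eps>0$ and a large integer $n$, and take limits in the order $N\to\infty$, $n\to\infty$, $\eps\to0$. \emph{From now on constants may depend on $c$ and $\eps$, but not on $n$, $N$ or $f$.} Constants called $C_0$ are also independent of $\eps$. Terms $o(N)$ are for fixed $\eps,n$ and are uniform in $f$.

Put $K=\lfloor N/n\rfloor$, $\ell=K\log2$, $r_\nu=e^{\nu\ell}$, $c_\nu=c(\nu/n)$ and
\[
T=\sum_{\nu=1}^nc_\nu\sum_{(\nu-1)K<j\le\nu K}T_j .
\]
By \eqref{eq:CS},
\begin{equation}\label{eq:step}
\|T\|_{4\to4}\le C_0N,\qquad\Big\|T-\sum_{j=1}^Nc(j/N)T_j\Big\|_{4\to4}\le C_0\frac Nn+o(N).
\end{equation}
The kernel of $T$ is real, and $|z|^4$ is a constant multiple of $\int_0^{2\pi}(\operatorname{Re}e^{it}z)^4dt$. It therefore suffices to estimate $Tf$ for a \emph{real} Schwartz function $f$ with $\|f\|_4=1$.

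Fix an even $\vartheta\in C_c^\infty((-2,2))$, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. For $e\in S^1$ let $q_e(\xi)=\vartheta(|\xi-e|/\eps)+\vartheta(|\xi+e|/\eps)$. Interpolation between $L^2$ and $L^\infty$ gives $\int_{S^1}\|q_e(D)f\|_4^4\,de\le C_0\eps$. After rotating $f$ we may thus assume $\|q_{\mathbf e}(D)f\|_4\le C_0\eps^{1/4}$. Let
\[
\chi(\xi)=(1-q_{\mathbf e}(\xi))\,\vartheta\Big(\frac{1-|\xi|}\beta\Big)\one_{\{\xi_2>0\}},
\]
where $\beta=\beta(\eps)>0$ is small enough for the requirements of this subsection and of Lemma \ref{lem:H}. Then $\chi$ is smooth, $0\le\chi\le1$, and $\supp\chi$ lies within $2\beta$ of the arc
\[
\Sigma=\{(\cos\theta,\sin\theta):\sin\theta\ge\eps/2\}.
\]
Its projection to the first axis lies in the interior of a compact interval $I\subset(-1,1)$.

Let $F=T\chi(D)f$. The function $1-q_{\mathbf e}(\xi)-\chi(\xi)-\chi(-\xi)$ vanishes near the unit circle, so $\|Tf-F-\overline F\|_4\le C_0\eps^{1/4}N+C$. Clearly $\int F^4=0$. The identity
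\[
|e^{i\theta_1}+e^{i\theta_2}+e^{i\theta_3}|^2=1+8\prod_{k<l}\cos\frac{\theta_k-\theta_l}2
\]
shows that $\Sigma+\Sigma+\Sigma$ has positive distance from $\Sigma$. Hence $\int F^3\overline F=0$ if $\beta$ is small, and $\|F+\overline F\|_4^4=6\|F\|_4^4$. Since $6^{1/4}=2\gamma_4$, we obtain
\begin{equation}\label{eq:arc}
\|Tf\|_4\le2\gamma_4\Big\|\sum_{\nu=1}^nc_\nu S_\nu f\Big\|_4+C_0\eps^{1/4}N+C,
\end{equation}
where
\[
S_\nu=\chi(D)\sum_{(\nu-1)K<j\le\nu K}T_j .
\]

\subsection{Proof of Theorem \ref{thm:sum}}

We deduce the theorem from two propositions. The first separates the blocks.

\begin{prop}\label{prop:sep}
There is a measurable partition $E_1,\dots,E_n$ of $\R^2$ such that the functions $f_\mu=f\one_{E_\mu}$ satisfy
\[
\|S_\nu f_\mu\|_4\lc N^{3/4}\log N\qquad\text{for }\mu\ne\nu .
\]
\end{prop}

The second concerns a square function of the kind studied in \cite{Ca}, \cite{LRS}. Let $\phi(s)=\sqrt{1-s^2}$ and $\sigma(\xi)=\phi(\xi_1)-\xi_2$, and let $U_t$ have the multiplier $\chi e^{it\sigma}$. Put
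\[
k_\nu(t)=\frac{\vartheta(t/r_\nu)-\vartheta(t/r_{\nu-1})}{2\ell|t|},\qquad
G_\nu[g]=\int|U_tg|^2k_\nu(t)\,dt .
\]
Then $k_\nu$ is a probability density supported in $r_{\nu-1}\le|t|\le2r_\nu$, and $k_\nu(t)\le(2\ell|t|)^{-1}$.

\begin{prop}\label{prop:G}
Let $\Lambda=(\gamma_{4/3}^4+4\eps)/(1-\eps)$, and let $g\in L^2\cap L^4$ be real with $\|g\|_4=1$. Then $G_\nu=G_\nu[g]$ satisfies
\begin{align}
\frac1{4\pi^2}\int_{|\xi_1|\ge1/r_\mu}|\widehat{G_\nu}|^2d\xi&\le\Lambda\mu+C\qquad(1\le\mu\le\nu+1),\label{eq:high}\\
\int_{|\xi_1|\le1/r_\nu}|\widehat{G_\nu}|^2d\xi&\le C.\label{eq:low}
\end{align}
\end{prop}

To relate $S_\nu$ to $G_\nu$, let
\[
\Phi(s)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int e^{ist}\vartheta(t)\frac{dt}t .
\]
Then $\Phi'$ is a Schwartz function, $\Phi(-\infty)=0$ and $\Phi(\infty)=1$. The operator
\[
\widetilde S_\nu=\frac\ell{\pi i}\int\sgn(t)\,k_\nu(t)\,U_t\,dt
\]
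has the multiplier $\chi\,(\Phi(r_\nu\sigma)-\Phi(r_{\nu-1}\sigma))$. Near $\supp\chi$ we have $\sigma(\xi)=(1-|\xi|)\sigma_0(\xi)$ with $\sigma_0$ smooth and positive. Applying \eqref{eq:oneS} to $a(s,\xi)=\chi(\xi)(\Omega(s)-\Phi(s\sigma_0(\xi)))$ gives $\|S_\nu-\widetilde S_\nu\|_{4\to4}\lc N^{1/4}$. By the Cauchy--Schwarz inequality, $|\widetilde S_\nu g|\le\frac\ell\pi G_\nu[g]^{1/2}$. Together with Proposition \ref{prop:sep} this yields
\begin{equation}\label{eq:toG}
\Big\|\sum_\nu c_\nu S_\nu f\Big\|_4\le\frac\ell\pi\Big\|\sum_\nu|c_\nu|\,b_\nu\,G_\nu^{1/2}\Big\|_4+o(N).
\end{equation}
Here $b_\nu=\|f_\nu\|_4$ and $G_\nu=G_\nu[f_\nu/b_\nu]$, and terms with $b_\nu=0$ are omitted. Note that $\sum b_\nu^4=1$.

We claim that, for large $N$,
\begin{equation}\label{eq:min}
\int(G_{\nu_1}G_{\nu_2}G_{\nu_3}G_{\nu_4})^{1/2}dx\le\Lambda\min_k\nu_k+Cn^{3/4}.
\end{equation}
The proof separates high and low frequencies of the square functions, in the spirit of \cite{GMW}. Suppose that $\mu=\nu_1$ is the smallest index. Let $\Pi$ be the Fej\'er operator with multiplier $(1-r_\mu|\xi_1|)_+$, which preserves positivity. The multiplier of $1-\Pi$ lies in $[0,1]$, and is at most $e^{-\ell}$ for $|\xi_1|\le1/r_{\mu+1}$. Once $e^{2\ell}\ge n$, Proposition \ref{prop:G} gives
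\begin{gather*}
\|G_{\nu_k}\|_2^2\le Cn,\qquad \|G_{\nu_k}-\Pi G_{\nu_k}\|_2^2\le\Lambda\mu+C,\\
\|G_\mu\|_2^2\le\Lambda\mu+C,\qquad\|\Pi G_\mu\|_2\le C.
\end{gather*}
In the last three factors of \eqref{eq:min} use $G^{1/2}\le|G-\Pi G|^{1/2}+(\Pi G)^{1/2}$, and multiply out. By H\"older's inequality, the term with no factor $(\Pi G)^{1/2}$ is at most $\Lambda\mu+C$. A term containing $(\Pi G_{\nu_k})^{1/2}$ is at most
\[
Cn^{1/2}\langle G_\mu,\Pi G_{\nu_k}\rangle^{1/2}=Cn^{1/2}\langle\Pi G_\mu,G_{\nu_k}\rangle^{1/2}\le Cn^{3/4}.
\]
This proves \eqref{eq:min}.

Since $(\sum b_\nu)^4\le n^3$, expanding the fourth power gives
\[
\Big\|\sum_\nu|c_\nu|b_\nu G_\nu^{1/2}\Big\|_4^4\le\Lambda\sum_{\mu=1}^n\Big(\sum_{\nu\ge\mu}|c_\nu|b_\nu\Big)^4+Cn^{15/4}.
\]
Let $v=n^{1/4}b_\nu$ on $(\frac{\nu-1}n,\frac\nu n]$, so that $\|v\|_4=1$. For $s\in(\frac{\mu-1}n,\frac\mu n]$,
\[
n^{-3/4}\sum_{\nu\ge\mu}|c_\nu|b_\nu=V_{|c|}v(s)+O(n^{-3/4}).
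\]
As $\|V_{|c|}\|_4=\|V_c\|_4$, the sum over $\mu$ is at most $n^4(\|V_c\|_4+Cn^{-3/4})^4$. Now combine \eqref{eq:step}, \eqref{eq:arc} and \eqref{eq:toG}, and use $n\ell\le N\log2$. The upper limit of the quotient in Theorem \ref{thm:sum} is at most
\[
\frac{2\gamma_4}\pi\big(\Lambda\|V_c\|_4^4+Cn^{-1/4}\big)^{1/4}+C_0\eps^{1/4}+\frac{C_0}n .
\]
Letting $n\to\infty$ and then $\eps\to0$ gives $\kappa\|V_c\|_4$. \qed

\subsection{Proof of Proposition \ref{prop:G}}

The factor $\gamma_{4/3}$ comes from a lemma on Fourier series, where it is essential that the function is real. Norms and Fourier coefficients of periodic functions refer to normalized measure on a period square.

\begin{lem}\label{lem:torus}
There is $\beta_0=\beta_0(\eps)>0$ with the following property. Let $h$ be real and $R\Z^2$-periodic for some $R>0$, with $\|h\|_4=1$. Let $\fm$ be the measure with mass $|\widehat h(\zeta)|^2$ at each frequency $\zeta$ within $\beta_0$ of $\Sigma$. Then
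\[
(\fm\times\fm)\{(\zeta,\zeta'):|\zeta-\zeta'|\le\beta_0\}\le\gamma_{4/3}^4+2\eps .
\]
\end{lem}

\begin{proof}
Let $\Delta(\zeta,\rho)$ denote the closed disc with center $\zeta$ and radius $\rho$. Call $\zeta\in\supp\fm$ heavy if $\fm(\Delta(\zeta,\beta_0))>\eps$. Since $\fm$ has mass at most $1$, the pairs with $\zeta$ not heavy contribute at most $\eps$. A maximal set of heavy points with mutual distances greater than $2\beta_0$ has at most $1/\eps$ elements. So there are at most $1/\eps$ points $e_k\in\Sigma$ such that each remaining pair lies in one disc $\Delta(e_k,4\beta_0)$.

Let $A$ be large. For some $\rho=A^m\beta_0$ with $0\le m\le\eps^{-2}$, none of the distances $|e_k-e_l|$ lies in $(\rho,A\rho]$. Keep only a maximal subset of the $e_k$ with mutual distances greater than $\rho$. These distances then exceed $A\rho$, and it suffices to prove
\begin{equation}\label{eq:clusters}
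\sum_k\fm(\Delta(e_k,5\rho))^2\le\gamma_{4/3}^4+\eps .
\end{equation}

Put $X=A^{-1/2}\rho^{-1}$ and
\[
\cA_kh(x)=\frac1{4X}\int_{-X}^X\big(h(x+se_k^\perp)-h(x+se_k^\perp+\pi e_k)\big)ds .
\]
Each $\cA_k$ is a contraction on $L^\infty$. Its multiplier $a_k$ satisfies
\[
|a_k(\zeta)|\le\min\{1,\ 2|\zeta|,\ (X|\langle\zeta,e_k^\perp\rangle|)^{-1}\}.
\]
The compact arc $\Sigma$ contains no antipodal points. Hence for $k\ne l$ one of $|\langle\zeta,e_k^\perp\rangle|$, $|\langle\zeta,e_l^\perp\rangle|$ is $\gtrsim A\rho|\zeta|$, and so $|a_ka_l|\lc A^{-1/2}$. At each $\zeta$, therefore, all but the largest of the $|a_k(\zeta)|^2$ are $O(A^{-1/2})$, and $\sum_k|a_k|^2\le1+O(A^{-1/2})$. The Riesz--Thorin theorem gives
\begin{equation}\label{eq:RT}
\sum_k\|\cA_kh\|_4^4\le1+O(A^{-1/2}).
\end{equation}

Let $h_k(x)=\frac1{2\pi}\int_0^{2\pi}e^{-is}\cA_kh(x+se_k)\,ds$. Because $\cA_kh$ is real, for each $x$ there is $s_0$ with
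\[
|h_k(x)|=\frac1{2\pi}\int_0^{2\pi}\cos(s-s_0)\,\cA_kh(x+se_k)\,ds .
\]
H\"older's inequality gives $\|h_k\|_2\le\|h_k\|_4\le\gamma_{4/3}\|\cA_kh\|_4$. On $\Delta(e_k,5\rho)$ the multiplier of $h\mapsto h_k$ is $1+O(A^{-1/2}+\rho)$. By Parseval's identity and \eqref{eq:RT}, the left side of \eqref{eq:clusters} is at most $\gamma_{4/3}^4+O(A^{-1/2}+\rho)$. Choose $A$ large, and then $\beta_0$ small.
\end{proof}

Let $g$ be as in Proposition \ref{prop:G} and put $u=\chi(D)g$, so that $\|u\|_4\le C$. Let $P$ be convolution with $R^{-2}\one_Q$, where $Q=[-\frac R2,\frac R2)^2$, and set
\[
H(y)=\big\|P\big(u(\cdot+y\mathbf e)\,\overline u\big)\big\|_2^2 .
\]

\begin{lem}\label{lem:H}
If $\beta$ is small enough, there are $Y,R\ge1$, depending only on $\eps$ and $\beta$, such that the mean of $H$ over every interval of length $2Y$ is at most $\gamma_{4/3}^4+4\eps$.
\end{lem}

\begin{proof}
Take $\beta\le\beta_0/2$ so small that $\zeta,\zeta'\in\supp\chi$ and $|\zeta_1-\zeta_1'|\le\beta$ imply $|\zeta-\zeta'|\le\beta_0$. Let $Y=(\eps\beta)^{-1}$. For real $R\Z^2$-periodic $h,\tilde h$ we have
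\begin{equation}\label{eq:per}
\frac1{2Y}\int_{-Y}^Y\Big|\sum_\zeta\chi(\zeta)^2e^{is\zeta_1}\widehat h(\zeta)\overline{\widehat{\tilde h}(\zeta)}\Big|^2ds
\le(\gamma_{4/3}^4+3\eps)\frac{\|h\|_4^4+\|\tilde h\|_4^4}2 .
\end{equation}
Indeed, expand the square. If $|\zeta_1-\zeta_1'|>\beta$, the mean of $e^{is(\zeta_1-\zeta_1')}$ has modulus at most $\eps$, so these pairs contribute at most $\eps\|h\|_2^2\|\tilde h\|_2^2$. Every other term is bounded by $\frac12|\widehat h(\zeta)\widehat h(\zeta')|^2+\frac12|\widehat{\tilde h}(\zeta)\widehat{\tilde h}(\zeta')|^2$, and Lemma \ref{lem:torus} applies.

For $x\in\R^2$ let $g_x$ be the periodic function which agrees with $g(x+\cdot)$ on $Q$. Then $\int\|g_x\|_4^4\,dx=1$. Let $\varphi_s$ be the inverse Fourier transform of $\chi(\zeta)e^{is\zeta_1}$. For $z\in Q$,
\[
u(x+z+s\mathbf e)-\varphi_s*g_x(z)=\int\varphi_s(z')\big(g(x+z-z')-g_x(z-z')\big)dz' .
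\]
The last difference has $L^4(dx)$ norm at most $2$, and vanishes if $z-z'\in Q$. By Minkowski's inequality, the norm of the left side in $L^4(\R^2\times Q,R^{-2}dx\,dz)$ is at most
\[
2\int|\varphi_s(z')|\min\{1,2|z'|/R\}^{1/4}dz' .
\]
This tends to $0$ as $R\to\infty$, uniformly for $|s|\le Y$. Consequently $P(u(\cdot+(y+s)\mathbf e)\overline u)(x)$ equals the sum in \eqref{eq:per} with $h=g_{x+y\mathbf e}$ and $\tilde h=g_x$, up to an error whose $L^2(dx)$ norm tends to $0$ uniformly in $g$, $y$ and $|s|\le Y$. Integrate \eqref{eq:per} in $x$ and take $R$ large.
\end{proof}

We fix these $Y$ and $R$. Next we compute the Fourier transform of $|U_tg|^2$, as one does for bilinear identities for the Schr\"odinger equation \cite{OT}. Write $\phi[s,s']=\int_0^1\phi'(s'+t(s-s'))dt$ for the divided difference, and define $B_y$ for $y\in\R$ by
\[
\widehat{B_y}(\xi)=\frac1{4\pi^2}\int e^{iy\phi[\zeta_1+\xi_1,\zeta_1]}\,\widehat u(\zeta+\xi)\overline{\widehat u(\zeta)}\,d\zeta .
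\]
Since
\begin{equation}\label{eq:sigma}
\sigma(\zeta+\xi)-\sigma(\zeta)=\xi_1\phi[\zeta_1+\xi_1,\zeta_1]-\xi_2,
\end{equation}
the Fourier transform of $|U_tg|^2$ is $e^{-it\xi_2}\widehat{B_{t\xi_1}}(\xi)$. Jensen's inequality and the substitution $y=t\xi_1$ give
\begin{equation}\label{eq:key}
|\widehat{G_\nu}(\xi)|^2\le\int|\widehat{B_{t\xi_1}}(\xi)|^2k_\nu(t)\,dt
\le\frac1{2\ell}\int_{r_{\nu-1}|\xi_1|\le|y|\le2r_\nu|\xi_1|}|\widehat{B_y}(\xi)|^2\frac{dy}{|y|}.
\end{equation}

A bilinear multiplier operator whose symbol lies in a bounded subset of $C_c^\infty(\R^4)$ is an integrable superposition of products of translates. It is therefore uniformly bounded from $L^4\times L^4$ to $L^2$. In particular
\begin{equation}\label{eq:smally}
\|B_y\|_2+\|\partial_yB_y\|_2\le C\qquad(|y|\le2).
\end{equation}
For a parabola, $B_y$ would be a product of translates of $u$ and $\overline u$ for every $y$, and $\widehat{B_y}$ would be a slice of the ambiguity function of $u$. The next lemma gives a substitute for the circle. It rests on the dilation invariance of $dy/|y|$.

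\begin{lem}\label{lem:B}
For $1\le y_0<y_1$,
\begin{align}
\int_{y_0\le|y|\le y_1}\|PB_y\|_2^2\frac{dy}{|y|}&\le2(\gamma_{4/3}^4+4\eps)\log\frac{y_1}{y_0}+C,\label{eq:Bsharp}\\
\int_{y_0\le|y|\le y_1}\|B_y\|_2^2\frac{dy}{|y|}&\le C\log\frac{y_1}{y_0}+C.\label{eq:Bcrude}
\end{align}
\end{lem}

\begin{proof}
Choose $0\le\psi\le1$, equal to $1$ on $[\log y_0,\log y_1]$ and to $0$ at distance at least $1$ from this interval, with derivatives bounded independently of $y_0,y_1$. Put $w(y)=\psi(\log|y|)/|y|$. Let $\widehat P$ be the multiplier of $P$. By Plancherel's theorem,
\[
\|PB_y\|_2^2=\int e^{-iy\varrho(\zeta_1-\zeta_1')}d\Xi,\qquad H(y)=\int e^{iy(\zeta_1-\zeta_1')}d\Xi ,
\]
where $\Xi$ is the finite complex measure
\[
(2\pi)^{-6}|\widehat P(\xi)|^2\,\widehat u(\zeta+\xi)\overline{\widehat u(\zeta)}\;\overline{\widehat u(\zeta'+\xi)}\widehat u(\zeta')\,d\xi\,d\zeta\,d\zeta'
\]
and the factor $\varrho$ is
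\[
\varrho=-\int_0^1\!\!\int_0^1\phi''\big(t\zeta_1+(1-t)\zeta_1'+s\xi_1\big)\,ds\,dt .
\]
The argument of $\phi''$ is the convex combination of $\zeta_1+\xi_1$, $\zeta_1$, $\zeta_1'+\xi_1$, $\zeta_1'$ with weights $st$, $(1-s)t$, $s(1-t)$, $(1-s)(1-t)$. So $\varrho$ is given by a smooth positive function of these four variables on $I^4$. Substituting $y$ for $-\varrho y$ we get
\[
\int\big(\|PB_y\|_2^2-H(y)\big)w(y)\,dy=\iint\big(\psi(\log|y|-\log\varrho)-\psi(\log|y|)\big)\,d\Xi\,\frac{dy}{|y|}.
\]
The integrand vanishes unless $\log|y|$ is within $O(1)$ of $\log y_0$ or $\log y_1$. For each $y$ it has bounded derivatives on $I^4$. On the support of $\Xi$ it is therefore a superposition, of bounded total mass, of exponentials in the four variables. The integral of such an exponential against $\Xi$ has the form $\langle P(u_1\overline{u_2}),P(u_3\overline{u_4})\rangle$ with translates $u_k$ of $u$, and so is $O(1)$. Hence
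\[
\int\|PB_y\|_2^2\,w(y)\,dy\le\int Hw\,dy+C.
\]
We have $H\le C$, $\|w\|_1\le2\log(y_1/y_0)+4$ and $\|w'\|_1\le C$. Replacing $H$ by its means over intervals of length $2Y$ changes $\int Hw$ by at most $CY\|w'\|_1$. Thus \eqref{eq:Bsharp} follows from Lemma \ref{lem:H}. The same argument with the identity in place of $P$, using only $H\le C$, gives \eqref{eq:Bcrude}.
\end{proof}

We can now prove \eqref{eq:low}. For $|\xi_1|\le1/r_\nu$ the first inequality in \eqref{eq:key} gives
\[
|\widehat{G_\nu}(\xi)|^2\le\sup_{|y|\le2}|\widehat{B_y}(\xi)|^2\lc\int_{-2}^2\big(|\widehat{B_y}(\xi)|^2+|\partial_y\widehat{B_y}(\xi)|^2\big)dy,
\]
and we apply \eqref{eq:smally}.

For \eqref{eq:high}, let $a=\eps/(2R(1+\max_I|\phi'|))$. We consider three regions.

(i) $|\xi_1|\ge a$. As $|\xi_1|\le2$ on the spectrum of $G_\nu$, only $ar_{\nu-1}\le|y|\le4r_\nu$ occurs in \eqref{eq:key}. By \eqref{eq:smally} and \eqref{eq:Bcrude}, this region contributes $O(1)$.

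(ii) $|\xi_1|<a$ and $|\xi_2|\ge\eps/R$. Here \eqref{eq:sigma} has modulus at least $\eps/(2R)$. Moreover
\[
\widehat{G_\nu}(\xi)=\frac1{4\pi^2}\int\widehat{k_\nu}\big(\sigma(\zeta+\xi)-\sigma(\zeta)\big)\,\widehat u(\zeta+\xi)\overline{\widehat u(\zeta)}\,d\zeta .
\]
In this region we may thus replace $\widehat{k_\nu}(s)$ by $(1-\vartheta(4Rs/\eps))\widehat{k_\nu}(s)$. Each derivative of the latter function is bounded uniformly in $\nu,n,N$, because $|k_\nu^{(m)}(t)|\lc_m(1+|t|)^{-1-m}$. The resulting bilinear symbol, acting on $g$ and $\overline g$, is bounded in $C_c^\infty(\R^4)$. So the contribution is again $O(1)$.

(iii) $1/r_\mu\le|\xi_1|<a$ and $|\xi_2|<\eps/R$. Here $|\widehat P|^2\ge1-\eps$. By \eqref{eq:key} the contribution is at most
\[
\frac1{2\ell(1-\eps)}\int_{r_{\nu-1}/r_\mu\le|y|\le2r_\nu}\|PB_y\|_2^2\frac{dy}{|y|}.
\]
Since $r_{\nu-1}/r_\mu\ge e^{-2\ell}$, the range $|y|\le1$ gives $O(1)$ by \eqref{eq:smally}. The logarithm of the ratio of the endpoints is $(\mu+1)\ell+\log2$. By \eqref{eq:Bsharp}, the rest is at most $\Lambda\mu+C$. \qed

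\subsection{Proof of Proposition \ref{prop:sep}}

We sort the points of each level set of $f$ by the length of the tubes in which that level set is dense. The estimates needed belong to the weighted theory of \cite{Co}, \cite{Se}, \cite{CS00}; compare also the Kakeya--Nikodym bounds in \cite{So}. We prove them in the form required.

For $\tau\in I$, $r\ge1$ and $\alpha\ge1/r$ let
\[
B(\tau,\alpha,r)=\{x:|x_1+\phi'(\tau)x_2|\le\alpha r,\ |x_2|\le r\}.
\]
A translate of this set is a \emph{tube of length $r$}. Let $\lambda_{\tau,r}$ be normalized length measure on its axis $\{s(-\phi'(\tau),1):|s|\le r\}$. If $\|\cdot\|_B$ is the norm with unit ball $B$, put $W_B^M=|B|^{-1}(1+\|x\|_B)^{-M}$ for $M\ge3$. The triangle inequality gives
\begin{equation}\label{eq:WW}
W_{B'}^{M+3}*W_B^M\lc W_B^M\qquad\text{if }B'\subset CB .
\end{equation}

For $r=2^j$, $1\le j\le N$, write $\cT_r=\chi(D)T_j$. Given $r$, take a smooth partition of unity in $\xi_1$, adapted to boundedly overlapping intervals $\theta$ of length $r^{-1/2}$ which cover $I$, and write $u=\sum_\theta u_\theta$ for the corresponding decomposition of a function with spectrum in $\supp\chi$. Choose $\tau_\theta\in\theta\cap I$, and let $W_\theta^M$ be the weight of $B(\tau_\theta,r^{-1/2},r)$. Finally, let $\mathcal D(r)$ be the set of numbers $2^kr^{-1/2}\le4$ with $k\ge0$. It has $O(N)$ elements.

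\begin{lem}\label{lem:line}
Let $r\le R$ be dyadic, let $\tau\in I$, and let the $\theta$ have length $r^{-1/2}$. Then
\[
\lambda_{\tau,R}*\sum_\theta W_\theta^{M+3}*|(\cT_Rg)_\theta|^2\lc_M\log\frac{2R}r\sum_{\alpha\in\mathcal D(R)}W^M_{B(\tau,\alpha,R)}*|g|^2 .
\]
\end{lem}

\begin{proof}
Split $(\cT_Rg)_\theta=\sum_{\alpha\in\mathcal D(R)}u_{\theta,\alpha}$ by a smooth dyadic partition in $\xi_1-\tau$. Thus $|\xi_1-\tau|\le2\alpha$ on the spectrum of $u_{\theta,\alpha}$, and $|\xi_1-\tau|\ge\alpha/2$ there unless $\alpha=R^{-1/2}$. For each $\theta$ there are $O(\log(2R/r))$ nonzero terms. By the Cauchy--Schwarz inequality it suffices to prove, for fixed $\alpha$ and $B=B(\tau,\alpha,R)$, that
\begin{equation}\label{eq:fixedalpha}
\sum_\theta W_\theta^{M+3}*\lambda_{\tau,R}*|u_{\theta,\alpha}|^2\lc W_B^M*|g|^2 .
\end{equation}

Use linear coordinates in which $B=[-1,1]^2$ and its axis is vertical. Up to a translation, the dual coordinates are
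\[
\zeta_1=\alpha R(\xi_1-\tau),\qquad\zeta_2=R\big(\xi_2-\phi(\tau)-\phi'(\tau)(\xi_1-\tau)\big).
\]
Then $R\sigma=\Theta(\zeta_1)-\zeta_2$, where $\Theta'=(\phi'(\xi_1)-\phi'(\tau))/\alpha$. On the spectrum of $u_{\theta,\alpha}$ we have $R\sigma=O(1)$, and $\Theta^{(m)}=O(1)$ for each $m\ge1$ since $\alpha^2R\ge1$.

The cutoffs in $\xi_1$ vary on scales at least $R^{-1/2}\ge(\alpha R)^{-1}$. So the multipliers of $g\mapsto u_{\theta,\alpha}$ have bounded $\zeta$-derivatives of every order, and their supports overlap boundedly. Multiplication by this vector of functions is bounded from the Sobolev space $H^{-M/2}$ to $H^{-M/2}(\ell^2)$. In other words,
\[
\sum_\theta W_B^M*|u_{\theta,\alpha}|^2\lc W_B^M*|g|^2 .
\]

Next, the unit neighborhood of the spectrum of $u_{\theta,\alpha}$ meets every line $\zeta_2=\text{const}$ in a set of measure $O(1)$. For $\alpha=R^{-1/2}$ this holds because $|\zeta_1|\le2$. Otherwise it holds because $|\Theta'|\approx1$ on the two intervals concerned. Multiply $u_{\theta,\alpha}$ by a Schwartz function with spectrum in the unit disc and modulus at least $1$ on a given translate of $B$. By Plancherel's theorem and the Cauchy--Schwarz inequality in $\zeta_1$, the $L^2$ norm of the product on a vertical line is bounded by a constant times its $L^2(\R^2)$ norm. Hence
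\[
\lambda_{\tau,R}*|u_{\theta,\alpha}|^2\lc W_B^M*|u_{\theta,\alpha}|^2 .
\]

Finally, if $u_{\theta,\alpha}\ne0$ then $|\tau_\theta-\tau|\lc\alpha+r^{-1/2}$. As $\alpha r+r^{1/2}\le2\alpha R$, it follows that $B(\tau_\theta,r^{-1/2},r)\subset CB$. Now \eqref{eq:WW} gives \eqref{eq:fixedalpha}.
\end{proof}

\begin{lem}\label{lem:bil}
Let $g,h\in L^2\cap L^\infty$, and let $r\le R\le2^N$ be dyadic.

\textup{(a)} Suppose that the mean of $|g|^2$ over every tube of length at least $r$ is at most $A$. If $u\in L^2$ has spectrum in $\supp\chi\cap\{|1-|\xi||\le1/r\}$, then
\[
\|u\,\cT_rg\|_2^2\lc NA\|u\|_2^2 .
\]

\textup{(b)} Suppose that $g$ vanishes outside a union of tubes $U_m$ of length at least $R$. Then
\[
\|\cT_rg\,\cT_Rh\|_2^2\lc N^3\|g\|_\infty^2\|h\|_\infty^2\sum_m|U_m| .
\]
\end{lem}

\begin{proof}
Let $u$ have spectrum as in (a). By Fefferman's observation \cite{F73}, the spectra of the products $u_\theta(\cT_rg)_{\theta'}$ overlap boundedly. Hence
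\[
\|u\,\cT_rg\|_2^2\lc\sum_{\theta,\theta'}\int|u_\theta|^2|(\cT_rg)_{\theta'}|^2 .
\]
The frequency localization of the factors gives, for every $M$,
\[
|u_\theta|^2\lc\lambda_{\tau_\theta,r}*W_\theta^{M+3}*|u_\theta|^2,\qquad
|(\cT_rg)_{\theta'}|^2\lc W_{\theta'}^{M+3}*|(\cT_rg)_{\theta'}|^2 .
\]
All these kernels are even. Move them onto the second factor, and apply Lemma \ref{lem:line} with $R=r$ and then \eqref{eq:WW}. We obtain
\begin{equation}\label{eq:weighted}
\|u\,\cT_rg\|_2^2\lc_M\sum_{\alpha\in\mathcal D(r)}\sum_\theta\int|u_\theta|^2\,\big(W^M_{B(\tau_\theta,\alpha,r)}*|g|^2\big).
\end{equation}
Dilates of tubes are tubes. Under the hypothesis of (a) the convolution is therefore $O(A)$, and (a) follows.

For (b), take $u=\cT_Rh$ and $M=8$. The right side of \eqref{eq:weighted} is at most
\[
\|g\|_\infty^2\sum_{\alpha\in\mathcal D(r)}\sum_m\int_{U_m}Z_\alpha,\qquad
Z_\alpha=\sum_\theta W^8_{B(\tau_\theta,\alpha,r)}*|u_\theta|^2 .
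\]
Let $\pi_\alpha$ be the measure $(\alpha r)^{-1}(1+|x_1|/(\alpha r))^{-2}dx_1$ on the horizontal axis. Since $\alpha r\ge r^{1/2}$, we have $W^8_{B(\tau_\theta,\alpha,r)}\lc\pi_\alpha*W_\theta^6$. The measure $\pi_\alpha$ has mass $2$ and does not depend on $\theta$. So Lemma \ref{lem:line} gives $\lambda_{\tau,R}*Z_\alpha\lc N^2\|h\|_\infty^2$ for every $\tau\in I$. Integrating along the lines parallel to the axis of $U_m$ yields $\int_{U_m}Z_\alpha\lc N^2\|h\|_\infty^2|U_m|$, which proves (b).
\end{proof}

We now construct the partition. For $k\in\Z$ let
\[
E^k=\{2^{k-1}<|f|\le2^k\},\qquad a_k=2^k|E^k|^{1/4},
\]
so that $\sum_ka_k^4\le16$. For $\mu=n,n-1,\dots,2$, in this order, proceed as follows. As long as there is a tube $U$ of length at least $r_{\mu-1}$ in which the unassigned part of $E^k$ has measure greater than $N^{-2}|U|$, assign that part of $U$ to $E^k_\mu$. This stops after finitely many steps, since $|U|\ge1$ and $|E^k|<\infty$. What remains at the end is $E_1^k$. These sets have two properties.

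\begin{itemize}
\item[(P1)] For $\mu\ge2$, the set $E^k_\mu$ is covered by tubes of length at least $r_{\mu-1}$ whose areas have sum at most $N^2|E^k|$.
\item[(P2)] For $\mu<n$, we have $|E^k_\mu\cap U|\le N^{-2}|U|$ for every tube $U$ of length at least $r_\mu$.
\end{itemize}

Let $E_\mu=\bigcup_kE_\mu^k$, and add the zero set of $f$ to $E_1$. Fix $\mu\ne\nu$ and put $g_k=f\one_{E_\mu^k}$. Recall that $S_\nu$ is the sum of the $\cT_r$ over dyadic $r\in(r_{\nu-1},r_\nu]$.

We shall expand fourth powers into sums over $k_1\ge k_2\ge k_3\ge k_4$. For fixed $D=k_1-k_4$,
\begin{equation}\label{eq:count}
\sum\max_{l}a_{k_l}^4\lc(1+D)^3 .
\end{equation}

\subsubsection*{The case $\mu<\nu$}
Let $r>r_{\nu-1}\ge r_\mu$ and $k\ge k'$. By (P2) and Lemma \ref{lem:bil}(a), with $g=g_{k'}$ and $u=\cT_rg_k$,
\[
\|\cT_rg_k\,\cT_rg_{k'}\|_2\lc N^{-1/2}2^{k'-k}a_k^2 .
\]
Pairing $k_1$ with $k_4$ and $k_2$ with $k_3$, we get
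\[
\int\prod_l|\cT_rg_{k_l}|\lc N^{-1}2^{-D}\max_la_{k_l}^4 .
\]
By \eqref{eq:count}, $\|\cT_rf_\mu\|_4\lc N^{-1/4}$. Summing in $r$ gives $\|S_\nu f_\mu\|_4\lc N^{3/4}$.

\subsubsection*{The case $\mu>\nu$}
Let $F_k=S_\nu g_k$. With $r,r'$ ranging over the block,
\[
F_k^2=\sum_r\cT_rg_k\Big(\cT_rg_k+2\sum_{r'>r}\cT_{r'}g_k\Big).
\]
By orthogonality the expression in parentheses has $L^2$ norm $O(\|g_k\|_2)$. Lemma \ref{lem:bil}(a) with $A=2^{2k}$ shows that each of the $O(N)$ summands has $L^2$ norm $O(N^{1/2}a_k^2)$. Thus
\begin{equation}\label{eq:level}
\|F_k\|_4\lc N^{3/4}a_k .
\end{equation}

Now let $k\ge k'$. For $r,r'$ in the block we have
\[
\|\cT_rg_k\,\cT_{r'}g_{k'}\|_2^2\lc N^52^{2k+2k'}|E^k| .
\]
If $r\le r'$, this follows from (P1) and Lemma \ref{lem:bil}(b), because $r'\le r_\nu\le r_{\mu-1}$. If $r>r'$, it follows from Lemma \ref{lem:bil}(a) at scale $r'$, with $g=g_{k'}$ and $u=\cT_rg_k$. Summing over $r,r'$ gives
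\begin{equation}\label{eq:cross}
\|F_kF_{k'}\|_2\lc N^{9/2}2^{k'-k}a_k^2 .
\end{equation}
Use either \eqref{eq:level} for all four factors, or \eqref{eq:cross} for the pair $k_1,k_4$ and \eqref{eq:level} for the other two. This gives
\[
\int\prod_l|F_{k_l}|\lc\min\{N^3,N^62^{-D}\}\max_la_{k_l}^4 .
\]
By \eqref{eq:count},
\[
\|S_\nu f_\mu\|_4^4\lc\sum_{D\ge0}(1+D)^3\min\{N^3,N^62^{-D}\}\lc N^3(\log N)^4 .
\]
This completes the proof of Proposition \ref{prop:sep}. \qed

\section{Concluding remarks}

\subsection{Fourier series}
By transference \cite[Ch.~VII]{SW}, $\|h_\delta\|_{M_4}$ is the supremum over $R>0$ of the $L^4(\mathbb T^2)$ operator norms of the means $\sum_kh_\delta(k/R)\widehat f(k)e^{i\langle k,x\rangle}$, and likewise for $m_\alpha$. Theorem \ref{thm:main} and Corollary \ref{cor:BR} thus give the asymptotics of the best uniform $L^4$ bounds for these summation methods.

\subsection{The remainder}
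The argument does not identify the second term in the expansion of $\|h_\delta\|_{M_4}$. By \eqref{eq:one}, changing the mollifier changes the norm by $O((\log\frac1\delta)^{1/4})$. We do not know whether the remainder is of this size.

\subsection{Higher dimensions}
Proposition \ref{prop:lower} suggests the constant $\frac2\pi\gamma_p\gamma_{p'}\|V_1\|_p$, with $p=\frac{2d}{d-1}$, for mollified ball multipliers in $\R^d$. We have proved the matching upper bound only for $d=2$. The proof of Proposition \ref{prop:G} applies Plancherel's theorem to $|U_tg|^2$, and so depends on the critical exponent being $4$.

\end{document}
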